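# The master equation with Lévy noise, without the linearized system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Jakobsen and Rutkowski that the monotone mean field game master equation on $\mathbb R^d$, driven by a Lévy operator of order greater than one, has a unique classical solution. Monotonicity is used once, to show that an approximate equilibrium is close to an exact one. A convex combination of two equilibria is an approximate equilibrium, and this yields differentiability in the measure. The proof needs neither a linearized forward–backward system nor a compactness argument. It also removes one of the two monotonicity hypotheses and the uniform convexity of the Hamiltonian.

## 1. Introduction

### 1.1. Setting and statement

Fix $T>0$, $\alpha\in(1,2]$ and $\sigma\in(0,\alpha-1)$, and put $s=2+\sigma$. Let $\|\cdot\|_k$ be the usual norm of the Hölder space $C_b^k=C_b^k(\mathbb R^d)$, so that $\|\cdot\|_0$ is the supremum norm. Let $\mathcal P$ be the set of all Borel probability measures on $\mathbb R^d$, with no moment condition. For a finite signed measure $\rho$ and $\mu,\nu\in\mathcal P$, write $\langle\phi,\rho\rangle=\int\phi\,d\rho$ and
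$$
\|\rho\|_*=\sup_{\|\phi\|_s\le1}\langle\phi,\rho\rangle,\qquad
d_0(\mu,\nu)=\sup_{\|\phi\|_0\le1,\ \operatorname{Lip}\phi\le1}\langle\phi,\mu-\nu\rangle .
$$

A *flat derivative* of $W:\mathcal P\to\mathbb R$ is a continuous function $W_m(\mu,y)$, bounded in $y$, such that
$$
\lim_{h\downarrow0}\frac{W(\mu+h(\nu-\mu))-W(\mu)}h=\langle W_m(\mu,\cdot),\nu-\mu\rangle\qquad(\mu,\nu\in\mathcal P).
$$
Applying the definition towards both ends of a segment shows that $\theta\mapsto W(\mu+\theta(\nu-\mu))$ is differentiable on $[0,1]$, with derivative $\langle W_m(\mu+\theta(\nu-\mu),\cdot),\nu-\mu\rangle$.

Let $Z$ be a Lévy process with generator
$$
\mathcal L\phi(x)=B\cdot D\phi(x)+\operatorname{div}(AD\phi(x))+\int\big(\phi(x+z)-\phi(x)-D\phi(x)\cdot z\,\mathbf 1_{|z|<1}\big)\,\Pi(dz),
$$
where $A$ is symmetric and nonnegative and $\int(1\wedge|z|^2)\,\Pi(dz)<\infty$. The operator $\mathcal L:C_b^2\to C_b^0$ is bounded and commutes with translations. The master equation for $V(t,x,\mu)$ is
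$$
\begin{gathered}
-\partial_tV-\mathcal L_xV+H(x,D_xV)-\int\Big(\mathcal L_yV_m-D_pH\big(y,D_xV(t,y,\mu)\big)\cdot D_yV_m\Big)\mu(dy)=F(x,\mu),\\
V(T,x,\mu)=G(x,\mu),
\end{gathered}\tag{1}
$$
where $V_m=V_m(t,x,\mu,y)$. As in [JR], a function $V$ on $[0,T]\times\mathbb R^d\times\mathcal P$ is a *classical solution* if it satisfies (1) pointwise and
$$
\partial_tV,\quad D_xV,\quad D_x^2V,\quad D_x^kD_y^lV_m\quad(0\le k,l\le2)
$$
exist and are bounded and uniformly continuous in all variables, with the metric $d_0$ on $\mathcal P$.

The associated mean field game (MFG) system on $I=[t_0,T]$ is
$$
\begin{cases}
-\partial_tu-\mathcal Lu+H(x,Du)=F(x,m_t),& u(T)=G(\cdot,m_T),\\
\partial_tm-\mathcal L^*m-\operatorname{div}(bm)=0,\quad b=D_pH(x,Du),& m_{t_0}=\mu .
\end{cases}\tag{2}
$$
Here $u\in C(I\times\mathbb R^d)\cap C_b^{1,2}((t_0,T)\times\mathbb R^d)$ solves its equation pointwise, and $m\in C(I;\mathcal P)$ solves the Fokker–Planck equation weakly:
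$$
\langle w(\tau),m_\tau\rangle-\langle w(t),m_t\rangle=\int_t^\tau\big\langle(\partial_tw+\mathcal Lw-b\cdot Dw)(r),m_r\big\rangle\,dr\tag{3}
$$
for all $[t,\tau]\subset I$ and $w\in C_b^{1,2}([t,\tau]\times\mathbb R^d)$. Such test functions extend to $I$, so this is the notion of solution in [JR].

We make four assumptions.

**(A1)** For $0<t\le T$, the variable $Z_t$ has a $C^1$ density $p_t$ with $\|Dp_t\|_{L^1}\le Ct^{-1/\alpha}$.

**(A2)** $H(x,p)$ is $C^4$ and convex in $p$. Its derivatives of orders $0$ to $4$ are bounded on each set $\mathbb R^d\times\{|p|\le L\}$, and $|D_xH(x,p)|\le C_H(1+|p|)$.

**(A3)** For $(W,k)=(F,1)$ and $(W,k)=(G,s)$, we have $\sup_\mu\|W(\cdot,\mu)\|_k<\infty$, and $W$ has a flat derivative such that, for all $\mu,\nu\in\mathcal P$ and all finite signed measures $\rho$,
$$
\begin{gathered}
\Big\|\int W_m(\cdot,\mu,y)\,\rho(dy)\Big\|_k\le C\|\rho\|_*,\\
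\Big\|\int\big(W_m(\cdot,\mu,y)-W_m(\cdot,\nu,y)\big)\rho(dy)\Big\|_k\le C\,d_0(\mu,\nu)\|\rho\|_* .
\end{gathered}\tag{4}
$$

**(A4)** For $W=F$ and $W=G$, $\ \langle W(\cdot,\mu)-W(\cdot,\nu),\mu-\nu\rangle\ge0$ for all $\mu,\nu\in\mathcal P$.

> **Theorem.** Assume (A1)–(A4). For every $(t_0,\mu)\in[0,T]\times\mathcal P$, system (2) has a unique solution $(u,m)$. The function $U(t_0,x,\mu):=u(t_0,x)$ is the unique classical solution of (1).

This contains the main theorem of Jakobsen and Rutkowski [JR, Section 6], because their hypotheses imply ours:

- Their (K) implies (A1).
- Their (H1), (H2) and (M3) imply (A2).
- Their (F1) and (G1) bound $F$ in $C_b^2$ and $G$ in $C_b^{3+\sigma}$. By their (F2) and (G2), the derivatives $D_x^jF_m$ ($j\le2$) and $D_x^jG_m$ ($j\le3$) are bounded and $d_0$-Lipschitz in $\mu$ for the $C_b^s$ norm in $y$, uniformly in $x$. Differentiating under the integral sign gives (4), so (A3) holds.
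- Their (M1) is (A4).

### 1.2. Previous work

The master equation is due to Lions. Global classical solutions for Brownian noise were constructed by Chassagneux, Crisan and Delarue [CCD] and by Cardaliaguet, Delarue, Lasry and Lions [CDLL]. Jakobsen and Rutkowski [JR] extended the method of [CDLL] to Lévy operators on $\mathbb R^d$ without moment conditions. To my knowledge, theirs is the only previous proof in this generality.

That method obtains $U_m$ by solving a linearized forward–backward system whose initial data are Dirac masses and their derivatives. To do so, [JR] adds a hypothesis (M2), that $F_m$ and $G_m$ are nonnegative as quadratic forms on $(C_b^s)^*$. The same scheme and an analogous hypothesis are used in the recent paper [JWY]. Other recent constructions, under different assumptions, use linearized forward–backward SDEs [MZZ], a probabilistic treatment of jump diffusions [LZ], or compactness of $N$-player Nash systems [JM].

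### 1.3. What is new

The main contribution is the proof. It replaces the steps of [JR] as follows.

| Step | In [JR] | Here |
|---|---|---|
| Solving (2), and Lipschitz dependence on $\mu$ | Generalized moments, Schauder's theorem, separate uniqueness and stability arguments | One estimate (Proposition 7) and Banach's fixed point theorem |
| Existence of $U_m$ | Linearized system in duals of Hölder spaces, $L^1$ compactness, Leray–Schauder theorem | The same estimate, applied to a convex combination |
| Continuity of derivatives | Further linearized systems, time-weighted negative Hölder estimates | Uniform limits of difference quotients |
| Uniqueness for (1) | A McKean–Vlasov equation, solved by Schauder's theorem | A Gronwall argument along the known flow |

The theorem also becomes stronger. Hypothesis (M2) is not needed, uniform convexity of $H$ is weakened to convexity, and $F$ and $G$ need one derivative fewer in $x$. The auxiliary results of [JR] that lie outside its main theorem are not needed and are not reproved.

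Several ingredients are known, and I credit them here. The monotonicity computation is that of Lasry and Lions [LL]. The Duhamel estimates follow [EJ, JR], and the final verification of (1) follows [CDLL]. Continuation by contraction is standard for forward–backward systems [HP, CDLL]. Bounds of the error by the residual appear in the numerical analysis of MFGs [OSW]. Lemma 2 adapts the classical fact that a function which is both semiconvex and semiconcave is differentiable [CS], a principle used for potential games in [GM]. The uniqueness argument is in the spirit of [BLL].

Besides elementary analysis, we use Itô's formula for Lévy-driven processes [A, Section 4.4]. We also use that $d_0$ metrizes weak convergence on $\mathcal P$ and that finitely supported measures are dense in $\mathcal P$ [D, Chapter 11].

**Convention.** Constants may depend on the data and on the radii of the balls under consideration. They never depend on $t_0$ or on the initial measure.

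## 2. Semi-affine maps

We equip $\mathcal P$ with the norm distance $\|\mu-\nu\|_*\le2$. It is uniformly equivalent to $d_0$:
$$
\|\mu-\nu\|_*\le d_0(\mu,\nu)\le C\|\mu-\nu\|_*^{1/3}.\tag{5}
$$
The first inequality is immediate. For the second, mollify a test function for $d_0$ at scale $\varepsilon\le2$. This changes it by at most $\varepsilon$ and makes its $C_b^3$ norm at most $C\varepsilon^{-2}$. Thus $d_0(\mu,\nu)\le2\varepsilon+C\varepsilon^{-2}\|\mu-\nu\|_*$, and we take $\varepsilon=\|\mu-\nu\|_*^{1/3}$.

For two points $a^0,a^1$ of a vector space, we write $a^\theta=(1-\theta)a^0+\theta a^1$.

**Definition.** A map $\Phi$ from a bounded convex subset of a normed space into a normed space is *semi-affine* if it is bounded and Lipschitz, and for all $a^0,a^1$ and $\theta\in[0,1]$,
$$
\big\|\Phi(a^\theta)-(1-\theta)\Phi(a^0)-\theta\Phi(a^1)\big\|\le C\theta\,\|a^1-a^0\|^{4/3}.\tag{6}
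$$
We call the left side of (6) the *defect* of $\Phi$.

**Lemma 1.**

(a) *Compositions of semi-affine maps are semi-affine.*

(b) *The maps $F:\mathcal P\to C_b^1$ and $G:\mathcal P\to C_b^s$ are semi-affine.*

(c) *Let $h(x,p)$ be $C^3$, with derivatives of orders $0$ to $3$ bounded for bounded $p$. Then $\phi\mapsto h(\cdot,D\phi)$ is semi-affine from each ball of $C_b^s$ to $C_b^1$. In particular, this holds for $h=H$ and $h=D_pH$.*

*Proof.* (a) Put $z^i=\Phi(a^i)$. The defect of $\Psi\circ\Phi$ is at most
$$
\operatorname{Lip}(\Psi)\,\|\Phi(a^\theta)-z^\theta\|+\|\Psi(z^\theta)-(1-\theta)\Psi(z^0)-\theta\Psi(z^1)\|\le C\theta\|a^1-a^0\|^{4/3}.
$$

(b), (c) The maps are bounded. Let $\Phi$ be one of them and put $\varphi(\theta)=\Phi(a^\theta)$. Since
$$
\varphi(\theta)-(1-\theta)\varphi(0)-\theta\varphi(1)=\theta\int_0^1\big(\varphi'(\theta r)-\varphi'(r)\big)\,dr,
$$
it suffices to check that
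$$
\|\varphi'(\theta)\|\le C\|a^1-a^0\|,\qquad\|\varphi'(\theta)-\varphi'(\theta')\|\le C|\theta-\theta'|\,\|a^1-a^0\|^{4/3}.
$$
In (b), this follows from (4) and (5) with $\rho=a^1-a^0$. In (c), we have $\varphi'(\theta)=D_ph(\cdot,Da^\theta)\cdot D(a^1-a^0)$. The chain rule gives both bounds in $C_b^1$, with exponent $2$ in place of $4/3$, which is stronger on a bounded set. ∎

The next lemma will supply $U_m$ together with its regularity.

**Lemma 2.** *Let $W:\mathcal P\to C_b^s$ be semi-affine. Then $W$ has a flat derivative such that $y\mapsto W_m(\cdot,\mu,y)$ has norm at most $C$ in $C_b^s(\mathbb R^d;C_b^s)$, and*
$$
\Big\|W_m(\cdot,\mu,y)-\frac{W(\mu+h(\delta_y-\mu))-W(\mu)}h\Big\|_s\le Ch^{1/3}\qquad(0<h\le1).\tag{7}
$$
*The constant depends only on $d$, $\sigma$ and the semi-affinity constants of $W$.*

*Proof.* Fix $\mu$ and put $q_h(\nu)=h^{-1}\big(W(\mu+h(\nu-\mu))-W(\mu)\big)$. For $h'<h$, apply (6) on the segment from $\mu$ to $\mu+h(\nu-\mu)$ with $\theta=h'/h$, and divide by $h'$. This gives
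$$
\|q_{h'}(\nu)-q_h(\nu)\|_s\le Ch^{1/3}.
$$
Hence $q_h$ converges uniformly, at rate $Ch^{1/3}$, to a map $q:\mathcal P\to C_b^s$. Each $q_h$ vanishes at $\mu$, has Lipschitz constant at most $\operatorname{Lip}(W)$, and has defect at most $Ch^{1/3}$. So $q$ is Lipschitz and affine, and $q(\mu)=0$.

Being affine, $q$ extends linearly to all finite signed measures. If $\rho$ has total mass $a$, then $|a|\le\|\rho\|_*$, and $\rho-a\mu$ is a multiple of a difference of two probability measures. Therefore
$$
\|q(\rho)\|_s=\|q(\rho-a\mu)\|_s\le2\operatorname{Lip}(W)\|\rho\|_* .
$$
Thus $q$ extends to a bounded linear map on the closure $E$ of the finite signed measures in $(C_b^s)^*$.

By Taylor's formula, $y\mapsto\delta_y$ belongs to $C_b^s(\mathbb R^d;(C_b^s)^*)$, with derivatives $\phi\mapsto D^j\phi(y)$ for $j\le2$. These derivatives lie in $E$, since they are norm limits of difference quotients. So $W_m(\cdot,\mu,y):=q(\delta_y)$ has the stated regularity. It satisfies (7), which also shows that it is continuous in $(\mu,y)$.

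Finally, $q(\nu)(x)=\langle W_m(x,\mu,\cdot),\nu\rangle$ holds for finitely supported $\nu$ by linearity, and for all $\nu\in\mathcal P$ by density. Since $q(\nu)=q(\nu)-q(\mu)$, the function $W_m$ is a flat derivative. ∎

Our goal is now to show that $\mu\mapsto U(t_0,\cdot,\mu)$ is semi-affine.

## 3. The two equations separately

For $k\in\{1,s\}$, let $\mathcal X_k$ be the Banach space of $w\in C(I;C_b^0)$ with $\|w\|_k:=\sup_t\|w(t)\|_k<\infty$. By interpolation, $\mathcal X_s\subset C(I;C_b^2)$. We use the following spaces of *costs* and *flows*:
$$
\mathcal Y=\mathcal X_1\times C_b^s,\quad\|(f,g)\|=\|f\|_1+\|g\|_s;\qquad\quad
\mathcal M=C(I;\mathcal P),\quad\|m\|_*=\sup_t\|m_t\|_* .
$$
A cost $c=(f,g)$ is paired with a flow, or a difference of flows, by
$$
\langle\!\langle c,m\rangle\!\rangle=\int_I\langle f(t),m_t\rangle\,dt+\langle g,m_T\rangle .
$$

### 3.1. Basic tools

Let $b\in\mathcal X_1^d$, and let $\xi$ have law $\mu$ and be independent of $Z$. The equation
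$$
X_t=\xi-\int_{t_0}^tb(r,X_r)\,dr+Z_{t-t_0}
$$
is solved pathwise by Picard iteration. For a test function $w$, Itô's formula shows that
$$
w(t,X_t)-\int^t(\partial_tw+\mathcal Lw-b\cdot Dw)(r,X_r)\,dr
$$
is a local martingale. It is bounded, hence a martingale. So the laws $m_t$ of $X_t$ satisfy (3).

Time-independent test functions give $\|m_t-m_{t'}\|_*\le C|t-t'|$, so $m\in\mathcal M$. Starting the process from $x$ at time $t$ gives the maximum principle
$$
\|w(t)\|_0\le\|w(T)\|_0+\int_t^T\|(\partial_tw+\mathcal Lw-b\cdot Dw)(r)\|_0\,dr,\qquad w\in C_b^{1,2}(I\times\mathbb R^d).\tag{8}
$$

The semigroup $P_t\phi(x)=\mathbb E\,\phi(x+Z_t)$ commutes with derivatives and is a contraction on each $C_b^k$. By (A1), $\|DP_t\phi\|_0\le Ct^{-1/\alpha}\|\phi\|_0$. Writing $P_t=P_{t/2}P_{t/2}$ gives $\|D^2P_t\phi\|_0\le Ct^{-2/\alpha}\|\phi\|_0$. Interpolating between these bounds and applying the result to $D\phi$, we obtain
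$$
\|P_t\phi\|_s\le Ct^{-\gamma}\|\phi\|_1\quad(0<t\le T),\qquad\gamma:=\frac{1+\sigma}\alpha<1.\tag{9}
$$

**Lemma 3.** *Let $w\in C(I\times\mathbb R^d)\cap C_b^{1,2}((t_0,T)\times\mathbb R^d)$ satisfy $w(T)=0$ and $\|(\partial_t+\mathcal L)w(t)\|_0\le C\|Dw(t)\|_0$ on $(t_0,T)$. Then $w=0$.*

*Proof.* Apply (3) with $b=0$ to the laws of $x+Z_{r-t}$, and let $\tau\uparrow T$. This gives $w(t)=-\int_t^TP_{r-t}(\partial_t+\mathcal L)w(r)\,dr$, and hence
$$
\|Dw(t)\|_0\le C\int_t^T(r-t)^{-1/\alpha}\|Dw(r)\|_0\,dr .
$$
For $\ell>0$, the finite number $n=\sup_{t_0<t<T}e^{-\ell(T-t)}\|Dw(t)\|_0$ therefore satisfies $n\le C\ell^{1/\alpha-1}n$. Taking $\ell$ large gives $Dw=0$. Then $(\partial_t+\mathcal L)w=0$, and so $w=0$. ∎

**Lemma 4.** *Let $N:\mathcal X_s\to\mathcal X_1$ satisfy $\|N(w)(t)\|_1\le M\|w(t)\|_s$. Suppose also that on each ball of $\mathcal X_s$,*
$$
\|N(w)(t)-N(w')(t)\|_1\le C\|w(t)-w'(t)\|_s .
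$$
*Then for every $c=(f,g)\in\mathcal Y$, the problem*
$$
-\partial_tw-\mathcal Lw+N(w)=f,\qquad w(T)=g
$$
*has a solution $w\in\mathcal X_s\cap C_b^{1,2}(I\times\mathbb R^d)$ with $\|w\|_s\le C_M\|c\|$.*

*Proof.* Put
$$
\Lambda w(t)=P_{T-t}g+\int_t^TP_{r-t}\big(f-N(w)\big)(r)\,dr .
$$
This maps $\mathcal X_s$ to itself, by (9) and the strong continuity of $P_t$ on bounded uniformly continuous functions. In the equivalent norm $|w|_\ell=\sup_te^{-\ell(T-t)}\|w(t)\|_s$, estimate (9) gives
$$
|\Lambda w|_\ell\le C\|c\|+CM\ell^{\gamma-1}|w|_\ell .
$$
Choose $\ell$ with $CM\ell^{\gamma-1}\le\frac12$. Then $\Lambda$ preserves the closed bounded set $\{|w|_\ell\le2C\|c\|\}$. On this set, the same estimate for differences makes $\Lambda$ a contraction for $|\cdot|_{\ell'}$ when $\ell'$ is large. Its fixed point satisfies the stated bound, and
$$
w(t-\varepsilon)=P_\varepsilon w(t)+\int_{t-\varepsilon}^tP_{r-t+\varepsilon}\big(f-N(w)\big)(r)\,dr .
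$$
Since $w(t)\in C_b^2$, the left time derivative of $w$ is $-\mathcal Lw+N(w)-f$. This function is bounded and continuous, so $w\in C_b^{1,2}$ and $w$ solves the equation. ∎

Take $N(w)=b\cdot Dw$ with $b$ in a ball of $\mathcal X_1^d$, and replace $T$ by any $\tau\in I$. Lemmas 3 and 4 give a unique solution on $[t_0,\tau]$ of the linear problem
$$
-\partial_tw-\mathcal Lw+b\cdot Dw=f,\quad w(\tau)=g,\qquad\text{and}\qquad\|w\|_s\le C\|(f,g)\|.\tag{10}
$$

### 3.2. The Hamilton–Jacobi equation

**Lemma 5.** *For $c=(f,g)\in\mathcal Y$, the problem*
$$
-\partial_tu-\mathcal Lu+H(x,Du)=f,\qquad u(T)=g\tag{11}
$$
*has a solution $u[c]\in\mathcal X_s\cap C_b^{1,2}(I\times\mathbb R^d)$, which is unique in the class specified after (2). On each ball of $\mathcal Y$, the maps*
$$
c\mapsto u[c]\in\mathcal X_s,\qquad c\mapsto b[c]:=D_pH(\cdot,Du[c])\in\mathcal X_1^d
$$
*are semi-affine.*

*Proof.* Uniqueness follows from Lemma 3, because solutions have bounded gradients.

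*Existence and boundedness.* Let $\|c\|\le R$. Put $\tilde H=\chi(p)H$, where $\chi\in C_c^\infty(\mathbb R^d;[0,1])$. Apply Lemma 4 with $N(w)=\tilde H(\cdot,Dw)-\tilde H(\cdot,0)$ and source $f-\tilde H(\cdot,0)$. This gives a solution $u$ of (11) with $\tilde H$ in place of $H$.

For $z\in\mathbb R^d$, set
$$
w(t,x)=u(t,x+z)-u(t,x),\qquad\bar b=\int_0^1D_p\tilde H(\cdot,Du+\theta Dw)\,d\theta\in\mathcal X_1^d .
$$
Since $|D_x\tilde H|\le C_H(1+|p|)$, we have
$$
|\partial_tw+\mathcal Lw-\bar b\cdot Dw|\le|z|\big(R+C_H+C_H\|Du(t)\|_0\big).
$$
Apply (8), divide by $|z|$ and take the supremum over $z$:
$$
\|Du(t)\|_0\le R+\int_t^T\big(R+C_H+C_H\|Du(r)\|_0\big)\,dr .
$$
Gronwall's inequality gives $|Du|\le L$ with $L$ independent of $\chi$. Choose $\chi=1$ on $\{|p|\le L\}$. Then $u$ solves (11), and Lemma 4 bounds $\|u\|_s$ in terms of $R$.

*Lipschitz bound.* Let $u^i=u[c^i]$. The difference $u^1-u^0$ solves (10) with data $c^1-c^0$ and drift $\int_0^1D_pH(\cdot,Du^\theta)\,d\theta$, which is bounded in $\mathcal X_1^d$. So $\|u^1-u^0\|_s\le C\|c^1-c^0\|$.

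*Defect.* The convex combination $u^\theta$ solves (11) with cost $c^\theta+(e,0)$, where
$$
e=H(\cdot,Du^\theta)-(1-\theta)H(\cdot,Du^0)-\theta H(\cdot,Du^1).
$$
By Lemma 1(c), $\|e\|_1\le C\theta\|c^1-c^0\|^{4/3}$. The Lipschitz bound on a larger ball gives $\|u^\theta-u[c^\theta]\|_s\le C\|e\|_1$. Hence $u[\cdot]$ is semi-affine. By Lemma 1(a) and (c), so is $b[\cdot]$. ∎

### 3.3. The Fokker–Planck equation

**Lemma 6.** *For $b\in\mathcal X_1^d$ and $\mu\in\mathcal P$, there is exactly one $m=m[b,\mu]\in\mathcal M$ satisfying (3) and $m_{t_0}=\mu$. For drifts in a fixed ball of $\mathcal X_1^d$, the following hold.*

(a) *The map $(b,\mu)\mapsto m[b,\mu]$ is semi-affine.*

(b) *Let $m^i=m[b^i,\mu]$ have the same initial law, and put $\mathcal E^2=\int_I\langle|b^1-b^0|^2,m_t^1\rangle\,dt$. Then*
$$
\|m^1-m^0\|_*\le C\mathcal E,\qquad|\langle\!\langle c,m^1-m^0\rangle\!\rangle|\le C\|c\|\,\mathcal E\quad(c\in\mathcal Y).\tag{12}
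$$

*Proof.* Existence was shown in §3.1. Let $m$ be any solution, and let $w$ solve (10) with a possibly different drift $\bar b$. Then (3) reads
$$
\langle g,m_\tau\rangle+\int_{t_0}^\tau\langle f,m_r\rangle\,dr=\langle w(t_0),\mu\rangle+\int_{t_0}^\tau\langle(\bar b-b)\cdot Dw,m_r\rangle\,dr.\tag{13}
$$
Taking $\bar b=b$ and $f=0$ proves uniqueness.

Now let $m^i=m[b^i,\mu^i]$ and $\beta=b^1-b^0$. Take $\bar b=b^0$ and subtract the identities (13) for $m^1$ and $m^0$. By (10),
$$
\Big|\langle g,m^1_\tau-m^0_\tau\rangle+\int_{t_0}^\tau\langle f,m_r^1-m_r^0\rangle\,dr\Big|\le C\|(f,g)\|\Big(\|\mu^1-\mu^0\|_*+\int_I\langle|\beta|,m_r^1\rangle\,dr\Big).
$$
This gives (b), by the Cauchy–Schwarz inequality. With $f=0$ it also gives the Lipschitz bound in (a).

For the defect, take $\bar b=b^\theta$, $f=0$ and $\|g\|_s\le1$. Combining the identities (13) for $m^0$, $m^1$ and $m[b^\theta,\mu^\theta]$ yields
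$$
\big\langle g,\ m[b^\theta,\mu^\theta]_\tau-(1-\theta)m_\tau^0-\theta m_\tau^1\big\rangle=\theta(1-\theta)\int_{t_0}^\tau\langle\beta\cdot Dw,m_r^1-m_r^0\rangle\,dr .
$$
Since $\|\beta\cdot Dw\|_1\le C\|\beta\|_1$, estimate (5) bounds the right side by $C\theta\|\beta\|_1\|m^1-m^0\|_*^{1/3}$. The Lipschitz bound now gives (6). ∎

## 4. The coupled system

We take the cost as the unknown. For $m\in\mathcal M$, put
$$
\mathbf F(m)=\big((F(\cdot,m_t))_{t\in I},\,G(\cdot,m_T)\big)\in\mathcal Y .
$$
By (A3), $\mathbf F$ takes values in a closed ball $\mathcal B=\{\|c\|\le R\}$, with $R$ independent of $t_0$. By Lemmas 1, 5 and 6, the map
$$
\Phi:\mathcal B\times\mathcal P\to\mathcal B,\qquad\Phi(c,\mu)=\mathbf F\big(m[b[c],\mu]\big)
$$
is semi-affine. By the uniqueness statements in Lemmas 5 and 6, the solutions of (2) are exactly the pairs $(u[c],m[b[c],\mu])$ with $c=\Phi(c,\mu)$.

The next estimate is the only place where monotonicity and convexity are used.

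**Proposition 7.** *There is a constant $C_*$ such that for all $\lambda\in[0,1]$, $\mu\in\mathcal P$ and $c^0,c^1\in\mathcal B$,*
$$
\|c^1-c^0\|\le C_*\|e^1-e^0\|,\qquad\text{where }e^i=c^i-\lambda\Phi(c^i,\mu).\tag{14}
$$

*Proof.* Suppress $x$ and put $Q(q,p)=H(q)-H(p)-D_pH(p)\cdot(q-p)$, which is nonnegative by convexity. For $p,q$ in a fixed ball, there is $\kappa>0$ such that
$$
Q(q,p)\ge\kappa\,|D_pH(q)-D_pH(p)|^2.\tag{15}
$$
To see this standard inequality, let $v=D_pH(q)-D_pH(p)$. For $0<\eta\le1$, Taylor's formula gives
$$
0\le Q(q-\eta v,p)\le Q(q,p)-\eta|v|^2+C\eta^2|v|^2,
$$
and we take $\eta$ small.

Let $u^i=u[c^i]$, $b^i=b[c^i]$ and $m^i=m[b^i,\mu]$, and let $\mathcal E$ be as in Lemma 6. Testing the equation for $m^i$ with $w=u^1-u^0$ gives
$$
\langle\!\langle c^1-c^0,m^i\rangle\!\rangle=\langle w(t_0),\mu\rangle+\int_I\big\langle H(Du^1)-H(Du^0)-b^i\cdot Dw,\ m_t^i\big\rangle\,dt .
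$$
The function paired with $m^i_t$ is $Q(Du^1,Du^0)\ge0$ for $i=0$. For $i=1$ it is $-Q(Du^0,Du^1)$, which is at most $-\kappa|b^1-b^0|^2$ by (15). Subtract the two identities and use
$$
c^1-c^0=e^1-e^0+\lambda\big(\mathbf F(m^1)-\mathbf F(m^0)\big).
$$
By (A4) and then (12), we get
$$
\kappa\,\mathcal E^2\le-\langle\!\langle c^1-c^0,m^1-m^0\rangle\!\rangle\le-\langle\!\langle e^1-e^0,m^1-m^0\rangle\!\rangle\le C\|e^1-e^0\|\,\mathcal E .
$$
Hence $\|m^1-m^0\|_*\le C\mathcal E\le C\|e^1-e^0\|$. Since $\mathbf F$ is Lipschitz, the formula for $c^1-c^0$ gives (14). ∎

**Proposition 8.** *For each $\mu\in\mathcal P$, the map $\Phi(\cdot,\mu)$ has a unique fixed point $c(\mu)$. The map $\mu\mapsto c(\mu)$ is semi-affine.*

*Proof.* Uniqueness is (14) with $\lambda=1$.

*Existence.* Call $\lambda\in[0,1]$ *good* if the equation $c-\lambda\Phi(c,\mu)=e$ has a solution $c=S_\lambda(e)\in\mathcal B$ whenever $\|e\|\le(1-\lambda)R$. By (14), $S_\lambda$ is then well defined and $C_*$-Lipschitz. Clearly $0$ is good.

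Suppose that $\lambda$ is good, $0<\varepsilon\le1-\lambda$ and $\varepsilon C_*\operatorname{Lip}(\Phi)\le\frac12$. For $\|e\|\le(1-\lambda-\varepsilon)R$, the map
$$
c\mapsto S_\lambda\big(e+\varepsilon\Phi(c,\mu)\big)
$$
is a well-defined contraction of $\mathcal B$. Its fixed point solves $c-(\lambda+\varepsilon)\Phi(c,\mu)=e$, so $\lambda+\varepsilon$ is good. After finitely many steps, $1$ is good, which gives the fixed point $c(\mu)$.

*Semi-affinity.* Estimate (14) now says
$$
\|c-c(\mu)\|\le C_*\|c-\Phi(c,\mu)\|\qquad(c\in\mathcal B,\ \mu\in\mathcal P).\tag{16}
$$
Let $c^i=c(\mu^i)$. Applying (16) to $(c^1,\mu^0)$ gives
$$
\|c^1-c^0\|\le C_*\|\Phi(c^1,\mu^1)-\Phi(c^1,\mu^0)\|\le C\|\mu^1-\mu^0\|_* .
$$
Applying it to $(c^\theta,\mu^\theta)$ gives
$$
\|c^\theta-c(\mu^\theta)\|\le C_*\big\|(1-\theta)\Phi(c^0,\mu^0)+\theta\Phi(c^1,\mu^1)-\Phi(c^\theta,\mu^\theta)\big\|\le C\theta\|\mu^1-\mu^0\|_*^{4/3},
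$$
by the semi-affinity of $\Phi$ and the preceding bound. ∎

Thus (2) has a unique solution. Moreover, by Lemmas 1(a) and 5, the map
$$
\mathcal P\ni\mu\longmapsto U(t_0,\cdot,\mu)=u[c(\mu)](t_0)\in C_b^s
$$
is semi-affine, with constants independent of $t_0$.

## 5. The master equation

We now finish the proof of the Theorem. Throughout, $(u,m)$ is the solution of (2) starting from $(t_0,\mu)$, and $b=D_pH(\cdot,Du)$. Its restriction to $[t,T]$ is again a solution. By uniqueness,
$$
U(t,x,m_t)=u(t,x)\qquad(t\in I).\tag{17}
$$

**Step 1: regularity.** The equation for $u$ bounds $\partial_tu$, and $\|m_t-\mu\|_*\le C(t-t_0)$. So (17) gives
$$
|U(t,x,\mu)-U(t_0,x,\mu)|\le|U(t,x,\mu)-U(t,x,m_t)|+|u(t,x)-u(t_0,x)|\le C(t-t_0).
$$
Hence $U$ is Lipschitz in $(t,x,\mu)$.

Lemma 2 provides a flat derivative $U_m$. The functions $D_x^kD_y^lU_m$, for $k,l\le2$, are bounded and $\sigma$-Hölder in $(x,y)$, uniformly in $(t,\mu)$. By (7), $U_m$ is a uniform limit of Lipschitz functions of $(t,x,\mu,y)$. It is therefore uniformly continuous.

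Suppose a function is uniformly continuous in all variables, and one of its spatial partial derivatives is Hölder in space, uniformly in $(t,\mu)$. That derivative is then a uniform limit of difference quotients, so it too is uniformly continuous in all variables. Applying this repeatedly shows that $D_xU$, $D_x^2U$ and all $D_x^kD_y^lU_m$ with $k,l\le2$ are uniformly continuous.

**Step 2: a chain rule.** Suppose $V$ has a flat derivative with $V_m$, $D_yV_m$ and $D_y^2V_m$ bounded and uniformly continuous. We claim that, as $t'\to t$ in $I$,
$$
\frac{V(t',x,m_{t'})-V(t',x,m_t)}{t'-t}\longrightarrow\big\langle(\mathcal L_y-b(t,\cdot)\cdot D_y)V_m(t,x,m_t,\cdot),\ m_t\big\rangle.\tag{18}
$$
Indeed, put $\phi_{t'}=\int_0^1V_m(t',x,m_t+\theta(m_{t'}-m_t),\cdot)\,d\theta$. By (3), the numerator equals
$$
\langle\phi_{t'},m_{t'}-m_t\rangle=\int_t^{t'}\langle\mathcal L\phi_{t'}-b(r)\cdot D\phi_{t'},m_r\rangle\,dr .
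$$
As $r,t'\to t$, we have $\phi_{t'}\to\phi_t$ in $C_b^2$, $b(r)\to b(t)$ uniformly, and $m_r\to m_t$ weakly. This proves (18).

**Step 3: $U$ is a classical solution.** By (17), for $t>t_0$,
$$
\frac{U(t,x,\mu)-U(t_0,x,\mu)}{t-t_0}=\frac{u(t,x)-u(t_0,x)}{t-t_0}-\frac{U(t,x,m_t)-U(t,x,\mu)}{t-t_0}.
$$
Let $t\downarrow t_0$, using (18) and the equation for $u$. We find that at every $(t_0,x,\mu)$ with $t_0<T$, the right time derivative of $U$ exists and equals
$$
-\mathcal L_xU+H(x,D_xU)-F(x,\mu)-\int\Big(\mathcal L_yU_m-D_pH\big(y,D_xU(t_0,y,\mu)\big)\cdot D_yU_m\Big)\mu(dy).\tag{19}
$$

This expression is bounded and uniformly continuous in $(t_0,x,\mu)$. For $F$ this follows from Lemma 1(b). For the first two terms and the integrand it follows from Step 1, because $\mathcal L:C_b^2\to C_b^0$ is bounded and commutes with translations. For the integral, mollify the integrand in $y$. This approximates the integral uniformly by integrals of functions that are uniformly Lipschitz in $y$, and each of these is uniformly continuous by the definition of $d_0$.

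Since $U$ is Lipschitz in time, it is a primitive of its right derivative (19). So $\partial_tU$ exists and equals (19). Together with $U(T,\cdot,\cdot)=G$, this shows that $U$ is a classical solution of (1).

**Step 4: uniqueness.** Let $V$ be any classical solution. It is Lipschitz in $(t,x,\mu)$ because its derivatives are bounded, and it is bounded because $V(T,\cdot,\cdot)=G$. Put $v(t,x)=V(t,x,m_t)$, where $m$ is still the flow from (2).

By (18) and the continuity of $\partial_tV$,
$$
\partial_tv(t,x)=\partial_tV(t,x,m_t)+\big\langle(\mathcal L_y-b(t,\cdot)\cdot D_y)V_m(t,x,m_t,\cdot),m_t\big\rangle .
$$
In particular, $v\in C_b^{1,2}$. Let $w=v-u$. Inserting (1) and subtracting the equation for $u$ gives
$$
\begin{aligned}
(\partial_t+\mathcal L)w(t,x)={}&H(x,Dv(t,x))-H(x,Du(t,x))\\
&+\int D_yV_m(t,x,m_t,y)\cdot\big(D_pH(y,Dv(t,y))-D_pH(y,Du(t,y))\big)\,m_t(dy).
\end{aligned}
$$
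Since $Du$, $Dv$ and $D_yV_m$ are bounded, the right side is at most $C\|Dw(t)\|_0$ in absolute value, with $C$ depending on $V$. Also $w(T)=0$. Lemma 3 gives $w=0$, and at time $t_0$ this reads
$$
V(t_0,x,\mu)=u(t_0,x)=U(t_0,x,\mu).
$$
As $(t_0,x,\mu)$ was arbitrary, $V=U$. ∎
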